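# On the existence and the black hole limit of rotating discs of charged dust

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rigidly rotating discs of dust with a sufficiently small constant specific charge exist for all values $0<\gamma<1$ of the relativity parameter, and that they tend to an extreme Kerr–Newman black hole as $\gamma\to1$. For every specific charge up to the electrically counterpoised value, we show that the post-Newtonian expansion has a positive radius of convergence.

We also determine all multipole coefficients near the limit up to errors $O((1-\gamma)^3)$. Their deviation from the Kerr–Newman values is of second order and is fixed by one number, the gyromagnetic factor. This holds for any specific charge, provided the rescaled fields on the disc remain bounded and the rescaled angular momentum stays away from zero.

## 1. Introduction

Bardeen and Wagoner [1] inferred from a post-Newtonian calculation that a uniformly rotating disc of dust can approach a black hole through equilibrium states. The exact solution of Neugebauer and Meinel [2, 3] confirmed this, see [4, 5], and the approach to the limit was worked out in [6]. For dust with a constant specific charge $\epsilon\ne0$, exact solutions with such a limit are known only in the static case $|\epsilon|=1$ [7]. Palenta and Meinel [8] found a formal post-Newtonian expansion of the charged disc in a redshift parameter $\gamma$. From its first ten orders, Breithaupt, Liu, Meinel and Palenta [9] obtained strong evidence that the disc tends to an extreme Kerr–Newman black hole as $\gamma\to1$. They also checked, up to $n=11$, that the multipole coefficients have their Kerr–Newman values up to $O((1-\gamma)^2)$. Numerical solutions [10] and further work with the series [11] support this picture. A recent general analysis [12] derives properties of the limit on the assumption that it is reached. As far as we know, not even the existence of a disc with $0<|\epsilon|<1$ has been proved.

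Here we prove the following.

1. The post-Newtonian expansion converges for $\gamma<\gamma_0$, uniformly in $|\epsilon|\le1$ (Theorem 1).
2. For $|\epsilon|<\epsilon_0$ the discs exist for all $\gamma\in(0,1)$ and have an extreme Kerr–Newman limit (Theorem 2).
3. The estimate conjectured in [9] holds for all $n$, and the second-order term has a closed form (Theorem 3).

The constants $\gamma_0$ and $\epsilon_0$ are not explicit. For larger charges, existence up to $\gamma=1$ remains open, and Theorem 3 is conditional there.

Several tools are borrowed. The implicit function theorem was used at the Newtonian limit by Heilig [13]. The harmonic map formulation and its maximum principle are taken from Weinstein [14]. The linear problem is that of Hauser and Ernst [15], whose monodromy is known to encode the axis potentials [16]. Integrating a linear problem along the axis, the disc and infinity is the method of Neugebauer and Meinel [17], see also [18]. Our main step applies that method to the linearised disc problem, including the black hole limit itself.

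Section 2 sets up the problem. Section 3 treats the post-Newtonian expansion, section 4 the black hole limit, and section 5 the behaviour close to it. The Appendix contains a uniqueness lemma for an Abel equation.

## 2. Description of rotating discs of charged dust

### 2.1. Field equations and boundary conditions

We use the conventions of [9]. The disc lies at $\zeta=0$, $\rho\le\rho_0$, and has constant angular velocity $\Omega$. In the co-rotating frame the metric and the four-potential are
$$ds^2=-N^2dt^2+X(d\varphi'+w\,dt)^2+e^{2k}(d\rho^2+d\zeta^2),\qquad -\alpha'dt+A\,d\varphi', \tag{1}$$
with $N=e^\nu$ and $X=\rho^2/N^2$. All fields are even in $\zeta$, and $N\to1$, $w\to\Omega$ at infinity. The functions $f'$ and $a'$ of [9] are
$$f'=V^2=N^2-Xw^2,\qquad a'=-Xw/V^2 .$$
With $E=\nabla\alpha'+w\nabla A$ and the operators of Euclidean 3-space, the Einstein–Maxwell equations outside the disc are
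$$\begin{aligned}
&\Delta\nu=\tfrac12\rho^2N^{-4}|\nabla w|^2+N^{-2}|E|^2+N^2\rho^{-2}|\nabla A|^2, &&\operatorname{div}(N^{-2}E)=0,\\
&\operatorname{div}(\rho^2N^{-4}\nabla w)=4N^{-2}E\cdot\nabla A, &&\operatorname{div}(N^2\rho^{-2}\nabla A)=N^{-2}E\cdot\nabla w .
\end{aligned}\tag{2}$$
The function $k$ follows from a line integral. By [8], the field is that of a dust disc if
$$V+\epsilon\alpha'=\text{const},\qquad(\alpha'+\epsilon V)_\zeta=0,\qquad a'_\zeta=0,\qquad A_\zeta+a'\alpha'_\zeta=0 \tag{3}$$
on the disc. The baryonic mass per coordinate area is $\sigma=V_\zeta/(2\pi V^2)$ at $\zeta=0^+$. It must be positive for $\rho<\rho_0$ and bounded at the rim. The total charge is $Q=\epsilon M_0$, where $M_0$ is the baryonic mass. The relativity parameter is $\gamma=1-N_c$, where the subscript $c$ denotes the centre of the disc. We write
$$\tau=1-\gamma .$$

### 2.2. Units, coordinates and function spaces

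Equations (2) and (3) are unchanged when $\rho,\zeta,N,w,\alpha'$ are multiplied by a common constant. We take $L=\rho_0/\tau$ as the unit of length and then multiply these five quantities by $1/\tau$. In the resulting *interior units*, $\rho_0=1$, $N_c=1$, and $N\to1/\tau$ at infinity. The second step does not affect $X$, $A$, $Q$ or the angular momentum $J$. In the gauge $\alpha'_c=0$ the constant in (3) equals $1$.

For $\rho_0=1$ we use spheroidal coordinates,
$$\rho=\cosh x\sin\theta,\qquad\zeta=\sinh x\cos\theta,\qquad x\ge0,\quad0\le\theta\le\pi. \tag{4}$$
They are conformal to $(\rho,\zeta)$, so (2) remains valid with $\nabla=(\partial_x,\partial_\theta)$ and $\operatorname{div}=\rho^{-1}\nabla\cdot\rho$. The two faces of the disc form the sphere $x=0$, on which $\partial_\zeta=\partial_x/\cos\theta$. The rim is its equator and is a regular point of the equations. The boundary conditions become
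$$V+\epsilon\alpha'=\text{const},\quad(\alpha'+\epsilon V)_x=0,\quad\frac{a'_x}{\rho}=0,\quad\frac{A_x+a'\alpha'_x}{\rho}=0,\quad V_x(0,\tfrac\pi2)=0. \tag{5}$$

A function $g(x,\theta)$ belongs to $\mathcal C^k_m$, and has *type* $m$, if $g\,e^{im\varphi}$ is of Hölder class $C^{k,1/2}$ on $[0,\infty)\times S^2$. We use the same notation on the boundary sphere. We write $g\in\mathcal C^k_{m,\beta}$ if $(\cosh x)^\beta g\in\mathcal C^k_m$.

Types add or subtract under multiplication. The operators $\partial_\theta\mp m\cot\theta$ raise and lower the type by one, and are elliptic on the sphere. The operator
$$\Delta_m=\Delta-m^2|\nabla\ln\rho|^2$$
is, up to a conformal factor, the flat Laplacian acting on $g\,e^{im\varphi}$. The axis therefore causes no difficulty, and the usual Schauder theory [19] applies.

### 2.3. Linear problem and multipole moments

In a uniformly rotating frame, let $g$ be the $2\times2$ metric of $\partial_t,\partial_\varphi$. Put $\mathbf A=(A_t,A_\varphi)^T$ and $G=g\varepsilon$, where $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $G^2=\rho^2$, and in the co-rotating frame
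$$G=\begin{pmatrix}-Xw&-V^2\\-X&Xw\end{pmatrix}.$$
In the non-rotating frame, $w$ is replaced by $w-\Omega$. Define $d^+B=dB-i\rho^{-1}G(B_\rho\,d\zeta-B_\zeta\,d\rho)$. The linear problem of [15], in a gauge containing only field strengths, is
$$2[G+i(K-\zeta)]\,dF+(d^+G)F+2(d^+\mathbf A)F_3=0,\qquad dF_3=\overline{d^+\mathbf A}^{\,T}\varepsilon F, \tag{6}$$
for $F=(F_1,F_2)^T$, a scalar $F_3$ and a complex constant $K$.

With $z=\zeta+i\rho$, the components of $d^+B$ are $(1+G/\rho)B_z$ and $(1-G/\rho)B_{\bar z}$. The matrix $G+i(K-\zeta)$ acts on them as $i(K-z)$ and $i(K-\bar z)$. The integrability conditions reduce to
$$d(d^+\mathbf A)=0,\qquad d(d^+G)=2\,d^+\mathbf A\wedge\overline{d^+\mathbf A}^{\,T}\varepsilon,$$
which are the Maxwell and Einstein equations. The system is singular only where $K\in\{z,\bar z\}$. In particular it is regular on ergosurfaces.

On each half of the axis the Ernst potentials satisfy
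$$\Phi_\zeta=\alpha_\zeta-ifA_\rho/\rho,\qquad\mathcal E_\zeta=f_\zeta-2iw-2\bar\Phi\Phi_\zeta,\qquad f=N^2=\operatorname{Re}\mathcal E+|\Phi|^2, \tag{7}$$
where $\alpha=-A_t$. There (6) says that
$$y_1=2i(K-\zeta)F_1-\mathcal EF_2-2\Phi y_3,\qquad y_2=F_2,\qquad y_3=F_3+\bar\Phi F_2 \tag{8}$$
are constant. We express the transport from the upper to the lower half of the axis in these variables. There are two cases.

- Along a meridian $x=\text{const}$ that encloses the singular point, we obtain a matrix $\mathcal A(K)$. It does not depend on the meridian, so it is entire in $K$.
- Along the faces of the disc, we obtain a matrix $D(K)$, analytic off the segment $[-i\rho_0,i\rho_0]$.

Consider flat space with constant $\mathcal E,\Phi$, and let $\varkappa=((K-\zeta)^2+\rho^2)^{1/2}$. Two solutions of (6) are constant, with $F_1=0$. A third is $F=\varkappa^{-1}(1,i(K-\zeta)/f)^T$, $F_3=0$, and it changes sign around the singular point. The transport around that point is therefore the involution
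$$\mathcal M(\mathcal E,\Phi)=1-f^{-1}(\bar{\mathcal E},1,\bar\Phi)^T(1,\mathcal E,2\Phi). \tag{9}$$
By rescaling, (9) is also the limiting transport along a shrinking semicircle centred at an axis point $\zeta=K$. The same holds for an expanding semicircle in the non-rotating frame of an asymptotically flat field.

In that frame, with $(\mathcal E,\Phi)\to(1,0)$, the multipole moments are computed from the coefficients in
$$\Xi=\frac{1-\mathcal E}{1+\mathcal E}=\sum_{n\ge0}\frac{m_n}{\zeta^{n+1}},\qquad q=\frac{2\Phi}{1+\mathcal E}=\sum_{n\ge0}\frac{e_n}{\zeta^{n+1}}. \tag{10}$$
Here $m_0=M$, $m_1=iJ$, $e_0=Q$ and $e_1=igQa/2$, where $a=J/M$ and $g$ now denotes the gyromagnetic factor. The Kerr–Newman values are $m_n=M(ia)^n$ and $e_n=Q(ia)^n$.

## 3. Convergence of the post-Newtonian expansion

**Theorem 1.** *There is $\gamma_0>0$ such that a disc with positive density exists for $0<\gamma<\gamma_0$ and $|\epsilon|\le1$. The unknowns $p_1,\dots,p_4,\lambda$ in (11) are analytic in $(\gamma,\epsilon^2)$ near $\{0\}\times[0,1]$. Hence the post-Newtonian expansion converges for $\gamma<\gamma_0$, uniformly in $\epsilon$.*

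*Proof.* We take $\rho_0=1$ and $N\to1$, put $\kappa=1-\epsilon^2$, and write
$$\nu=\gamma p_1,\quad\alpha'=\epsilon(1-N+\gamma\kappa p_2),\quad w=\Omega(1-\gamma p_3/\rho),\quad A=\epsilon\gamma\Omega\rho\,p_4,\quad\Omega^2=\gamma\kappa\lambda, \tag{11}$$
with $p_1,p_2\in\mathcal C^3_{0,3/4}$ and $p_3,p_4\in\mathcal C^3_{1,7/4}$.

Then $E+\epsilon\nabla N$ is divisible by $\epsilon\gamma\kappa$. By the first equation in (2), the term $\operatorname{div}(N^{-2}\nabla N)=(\Delta\nu-|\nabla\nu|^2)/N$ can be replaced by an expression divisible by $\gamma^2\kappa$. We divide the four equations (2) by $\gamma$, $\epsilon\gamma\kappa$, $\gamma\Omega\rho$ and $\epsilon\gamma\Omega/\rho$. They then state that $\Delta_0p_1$, $\Delta_0p_2$, $\Delta_1p_3$ and $\Delta_1p_4$ equal $\gamma$ times analytic maps of the unknowns and of $(\gamma,\epsilon^2)$. These maps take values in $\mathcal C^1_{0,3/4}$ and $\mathcal C^1_{1,7/4}$ respectively.

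Since $V-N$ is divisible by $\gamma\kappa$, the conditions (5) can likewise be divided by $\gamma\kappa$, $\epsilon\gamma\kappa$, $\gamma\Omega$, $\epsilon\gamma\Omega$ and $\gamma$. We add the equation $(N_c-1)/\gamma=-1$. At $\gamma=0$ the conditions are
$$\begin{gathered}p_1+\epsilon^2p_2-\tfrac12\lambda\rho^2=\text{const},\qquad p_{2,x}=0,\qquad p_{3,x}=-4\rho p_{1,x},\qquad p_{4,x}=-\rho p_{1,x},\\ p_{1,x}(0,\tfrac\pi2)=0,\qquad p_{1,c}=-1.\end{gathered}\tag{12}$$

This is a triangular linear problem, and its Dirichlet and Neumann problems are uniquely solvable in the stated spaces. First $p_2=0$, so that $p_1=-1+\lambda\rho^2/2$ on the disc. The decaying harmonic extensions of $1$ and $P_2(\cos\theta)$ have $x$-derivatives $-2/\pi$ and $-(8/\pi)P_2$ on the disc. Thus
$$p_{1,x}=\tfrac2\pi(1-\lambda)+\tfrac4\pi\lambda\cos^2\theta,$$
and the rim condition gives $\lambda=1$. Finally $p_3$ and $p_4$ are determined.

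The same steps solve the inhomogeneous problem uniquely, for every $\epsilon^2\in[0,1]$. The analytic implicit function theorem now gives the solution. Its Taylor series is the formal expansion of [8], since that is determined order by order by the same linear problem.

The function $V_x/\gamma$ is even about the rim, vanishes there, and is $C^2$-close to $(4/\pi)\cos^2\theta$. So $\sigma>0$ for $\rho<1$. ∎

Here and below, repeated insertion into (2) improves the decay at infinity to the usual asymptotically flat fall-off.

## 4. The black hole limit

**Theorem 2.** *There is $\epsilon_0>0$ such that a disc with positive density exists for all $|\epsilon|<\epsilon_0$ and $0<\gamma<1$. The solutions depend continuously on $(\gamma,\epsilon)$ and include those of Theorem 1 for small $\gamma$. As $\gamma\to1$:*

*(i) In interior units the fields converge, on bounded ranges of $x$, to a regular disc solution. The limit of $J$ is positive, and that of $Q$ is nonzero if $\epsilon\neq0$.*

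*(ii) With $L$ as the unit of length and no further rescaling, the disc shrinks to the origin. Away from the origin the fields converge locally uniformly to the extreme Kerr–Newman solution with these values of $J$ and $Q$.*

The proof is a perturbation argument about the uncharged disc, uniform down to $\tau=0$.

**The uncharged disc:** We use the following properties of the Neugebauer–Meinel solution [2–6]. Its parameter is $\mu=2\Omega^2\rho_0^2/\tau^2$, in unscaled units, with $0<\mu<\mu_0=4.62966\ldots$

- It is regular, asymptotically flat and has positive density. For $\mu\to0$ it has the Maclaurin disc as its Newtonian limit.
- In interior units its fields are smooth in $(x,\theta,\mu)$ for $x\ge0$ and $0<\mu\le\mu_0$. The limit $\mu=\mu_0$ is a regular disc solution with positive density and $J>0$.
- With $2h'^2=1-\mu/\sqrt{1+\mu^2}$,
$$\tau=\big(\sqrt{1+\mu^2}-\mu\big)^{1/2}\operatorname{cn}(\hat I,h'),\qquad\hat I=\frac2\pi\int_0^{\pi/2}\frac{(\mu^2+\mu^4)^{1/4}\operatorname{arsinh}(\mu\sin^2\phi)}{\sqrt{1+\mu^2\sin^4\phi}}\sin\phi\,d\phi, \tag{13}$$
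and $\mu_0$ is the first zero of $\tau$.

The integrand in (13) has a positive logarithmic $\mu$-derivative, while $h'$ decreases. So the amplitude $\operatorname{am}(\hat I,h')\in(0,\pi/2]$ has positive derivative, and $d\tau/d\mu<0$ on $(0,\mu_0]$. We may therefore label the uncharged discs by $\tau\in[0,1)$.

**The exterior field:** We work in interior units. With $*dx=d\theta$, introduce the potentials of the axial Killing vector:
$$X=e^{-2u},\qquad d\chi=\frac X\rho*E,\qquad Z=A+i\chi,\qquad\frac{X^2}{2\rho}*dw=\Theta=dY+\operatorname{Im}(\bar Z\,dZ). \tag{14}$$
On the two halves of the axis, $Z=\pm iQ$ and $Y=\mp2J$. In terms of $\vartheta_1=du$, $\vartheta_2=e^{2u}\Theta$ and $\vartheta_3=e^udZ$, the equations (2) are equivalent to
$$\Delta u=2|\vartheta_2|^2+|\vartheta_3|^2,\qquad\operatorname{div}\vartheta_2+2\vartheta_1\cdot\vartheta_2=0,\qquad\operatorname{div}\vartheta_3+(\vartheta_1+2i\vartheta_2)\cdot\vartheta_3=0. \tag{15}$$
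These describe a harmonic map into the complex hyperbolic plane [14].

Let $(u_0,Y_0,Z_0)$ be the potentials of the extreme Kerr–Newman solution with angular momentum $J>0$, charge $Q$ and mass $m$. We evaluate them at the Boyer–Lindquist coordinates $R=m+\tau e^x/2$ and $\theta$. For $\tau=0$ this gives the throat geometry. For $\tau>0$ it gives $N\to1/\tau$, as required.

The functions $e^{-2u_0},Y_0,Z_0$ are rational in $R$ and $\cos\theta$. The forms $\vartheta_1^0+\cot\theta\,d\theta$, $\vartheta_2^0$ and $\vartheta_3^0$ are smooth in $\theta$, $J$, $Q$ and $1/R\in[0,1/m]$. Their $(x,\theta)$ components have the types $(0,1)$, $(2,1)$ and $(1,0)$. They solve (15) up to an error $O(e^{-2x})$, caused by the difference between $\cosh x$ and $e^x/2$. We set
$$u=u_0+\xi_1,\qquad Y=Y_0+e^{-2u_0}\xi_2-\operatorname{Im}(\bar Z_0e^{-u_0}\xi_3),\qquad Z=Z_0+e^{-u_0}\xi_3. \tag{16}$$
Here $\xi$ lies in $\mathcal H^k_\beta=\mathcal C^k_{0,\beta}\times\mathcal C^k_{2,\beta}\times\mathcal C^k_{1,\beta}$. The functions $\xi_1,\operatorname{Re}\xi_3$ are even about the equator, and $\xi_2,\operatorname{Im}\xi_3$ are odd. Then
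$$\vartheta_2=e^{2\xi_1}\big(\vartheta_2^0+d\xi_2-2\xi_2\vartheta_1^0+\operatorname{Im}[\bar\xi_3(2\vartheta_3^0+d\xi_3)]\big),\qquad\vartheta_3=e^{\xi_1}(\vartheta_3^0+d\xi_3-\xi_3\vartheta_1^0).$$
In these expressions and in (15), the singular factor $\cot\theta$ occurs only within the raising and lowering operators. So (15) defines an analytic map $\mathcal H^3_\beta\to\mathcal H^1_\beta$ for $0<\beta<1$, with bounds independent of $\tau$.

**Lemma 1.** *Let $\tau_1<1$ and $0\le\tau\le\tau_1$. For all data $(\xi|_{x=0},J,Q)$ within a fixed distance of those of the uncharged disc, (15) has a locally unique solution $\xi\in\mathcal H^3_{3/4}$. It is analytic in the data, with bounds independent of $\tau$. It is continuous in $\tau$ in the norm of $\mathcal H^3_{1/2}$, uniformly in the data.*

*Proof.* We first bound the uncharged discs. For $\tau>0$, compare the disc with the exact extreme Kerr map that has the same $J$ and $\tau$. The hyperbolic distance between them is subharmonic [14], bounded near the axis, and zero at infinity. On $x=1$ it is bounded uniformly in $\tau$. Comparison with $(\rho^2+\zeta^2)^{-1/2}$ gives $|\xi|\le Ce^{-x}$, and this passes to $\tau=0$.

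In vacuum, (15) is a semilinear elliptic system for $(\xi_1,\xi_2e^{2i\varphi})$ on the cylinder, with at most quadratic growth in the gradient. For large $x$ the solution is small, so the interior estimates for such systems apply [20, ch. 8]. Thus the uncharged discs are bounded in $\mathcal H^3_1$, and hence continuous in $\tau$ in $\mathcal H^3_{3/4}$.

Now linearise (15) at an uncharged disc, writing $\vartheta=\vartheta_2$ and
$$(\delta u,\delta Y,\delta Z)=(\eta_1,e^{-2u}\eta_2,e^{-u}\eta_3).$$
The linearised operator is
$$\begin{aligned}\mathcal L(\eta_1+i\eta_2)&=(\nabla+2i\vartheta)^2(\eta_1+i\eta_2)+4(\vartheta-i\nabla u)\cdot(\eta_2\nabla u-\eta_1\vartheta),\\ \mathcal L\eta_3&=(\nabla+i\vartheta)^2\eta_3-(|\nabla u|^2+|\vartheta|^2)\eta_3 .\end{aligned}\tag{17}$$
The last terms contribute $-4|\eta_2\nabla u-\eta_1\vartheta|^2$ and $-(|\nabla u|^2+|\vartheta|^2)|\eta_3|^2$ to $\operatorname{Re}(\bar\eta\cdot\mathcal L\eta)$. Hence $\Delta|\eta|\ge-|\mathcal L\eta|$. The axis is removable for bounded subsolutions, and
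$$\Delta(\cosh x)^{-\beta}\le-\beta(1-\beta)(\cosh x)^{-\beta}.$$
The maximum principle therefore bounds $(\cosh x)^\beta|\eta|$. Since $\mathcal L$ differs from $(\Delta_0,\Delta_2,\Delta_1)$ by lower order terms, Schauder estimates give
$$\|\eta\|_{\mathcal H^3_\beta}\le C\big(\|\mathcal L\eta\|_{\mathcal H^1_\beta}+\|\eta|_{x=0}\|_{\mathcal C^3}\big), \tag{18}$$
uniformly in $\tau$.

The same proof applies when $(\nabla u,\vartheta)$ in (17) is replaced by $(t\nabla\nu-\nabla\ln\rho,\,t\vartheta)$ with $0\le t\le1$. At $t=0$ the operator is $(\Delta_0,\Delta_2,\Delta_1)$, whose Dirichlet problem is solvable. By the continuity method, so is that of $\mathcal L$. The implicit function theorem then gives $\xi$, with uniform constants.

Replacing $\tau$ by $\tau'$ changes the coefficients of the equations by $O(\min\{1,|\tau-\tau'|e^x\})$, which is $O(|\tau-\tau'|^{1/4}e^{x/4})$. Applying (18) with $\beta=1/2$ to the difference of the two solutions bounds it by $C|\tau-\tau'|^{1/4}$. ∎

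**The boundary operator:** We add the central value $w_c$ to the data. Integrating (14) with $\alpha'_c=0$ gives $\nu,\alpha'\in\mathcal C^3_0$ and $\rho w,A/\rho\in\mathcal C^3_1$ near the disc. The five expressions in (5), with the constant equal to $1$, then define an analytic map
$$\mathfrak B_{\tau,\epsilon}:(\xi|_{x=0},J,Q,w_c)\longmapsto\mathcal C^3_0\times\mathcal C^2_0\times\mathcal C^2_1\times\mathcal C^2_1\times\mathbb R,$$
whose values are even about the equator. By Lemma 1 and Cauchy's estimates, $\mathfrak B$ and its derivative are continuous in $\tau$, including at $\tau=0$.

**Lemma 2.** *For every $\tau\in[0,1)$, the derivative of $\mathfrak B_{\tau,0}$ at the uncharged disc is invertible.*

The derivative splits into an electromagnetic and a gravitational block. We prove the lemma in the next three paragraphs.

**Electromagnetic block:** The second and fourth conditions prescribe $E_x$ and $A_x$. By (14), this amounts to prescribing $\chi$ (including $Q$) and $A_x$ on the disc. These are a Dirichlet condition for $\operatorname{Im}\eta_3$ and a Neumann condition for $\operatorname{Re}\eta_3$. Since $\mathcal L-\Delta_1$ is of lower order, the block is Fredholm of index zero.

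For an element of the kernel, $\chi=A_x=0$ on the disc and $Q=0$. The function $|\eta_3|^2=e^{2u}|Z|^2$ is subharmonic and vanishes on the axis and at infinity. On the disc,
$$\partial_x|\eta_3|^2=2u_x|\eta_3|^2\ge0,$$
because $X=\rho^2/V^2-V^2a'^2$, $a'_x=0$ and $V_x\ge0$. Hopf's lemma excludes a positive maximum, so the kernel is trivial.

**Index of the gravitational block:** Put $p=\delta\nu$ and $s=\rho\,\delta w/N^2$, and let $v=\rho w/N^2<1$ be the velocity of the dust. Up to nonvanishing factors and compact terms, the first and third conditions are the case $t=1$ of
$$\big((1+t^2v^2)p-tvs,\ \ (1+t^2v^2)s_x-4tvp_x\big),\qquad0\le t\le1. \tag{19}$$
The change of variables from $(p,s)$ to $(1+t^2v^2)p-tvs$ and $(1+t^2v^2)s-4tvp$ has determinant $(1-t^2v^2)^2>0$ near the disc. By (2), the new variables satisfy equations with principal parts $\Delta_0$ and $\Delta_1$. For them, (19) consists of a Dirichlet and a Neumann condition. Schauder estimates thus bound the data by (19) and a compact term. So the operators (19) are semi-Fredholm, with an index independent of $t$.

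At $t=0$, (14) shows that $s_x$ is a positive multiple of $\delta Y_\theta/\sin^2\theta$, up to a compact term. Hence (19) prescribes $\xi_1$, $\xi_2$ and $J$, and leaves $w_c$ free. The index is $1$, and the rim condition lowers it to $0$.

**Kernel of the gravitational block:** Let $\delta G$ come from an element of the kernel. Steps 1 to 4 use only linear differential equations, Liouville's theorem and algebra. They apply to the uncharged disc, and equally to $G+t\,\delta G$ with terms of order $t^2$ discarded. We drop $F_3$ and use the co-rotating frame, with $\mathcal E=1$ at the centre of both faces.

*Step 1: $\mathcal A$ is a polynomial of degree at most two.* Let $\tau>0$. In the non-rotating frame, (9) shows that the transport at infinity is constant, with $21$-entry $-\tau^2$. Passing to the co-rotating frame adds $2iw(\infty)Ky_2$ to $y_1$. This proves the claim and gives $\delta\mathcal A_{21}=0$. For the uncharged disc $w(\infty)=\sqrt{\mu/2}/\tau$, so
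$$\mathcal A_{21}=-\tau^2,\qquad\mathcal A_{11}=-i\sqrt{2\mu}\,\tau K+\text{const},\qquad\mathcal A_{12}=-2\mu K^2+O(K). \tag{20}$$
By continuity, (20) also holds at $\mu_0$.

For $\tau=0$ we use the meridian $\sinh x=r=2|K|$. On it, $X/\sin^2\theta$, $N/r$ and $w/r$ are of order one, as are their variations and derivatives. At its ends $\mathcal E=O(r^2)$. After conjugation with $\operatorname{diag}(r,1)$, the system (6) has bounded coefficients. By (8), the matrix $\operatorname{diag}(r^{-2},1)\,\mathcal A\operatorname{diag}(r^2,1)$ is then bounded. So the degree is again at most two, and $\delta\mathcal A_{11}$ is constant in $K$.

*Step 2: the system on the disc.* On the upper face $V=1$ and $a'_\zeta=0$. Therefore
$$G=\begin{pmatrix}a'&-1\\a'^2-\rho^2&-a'\end{pmatrix},\qquad(d^+G)_\rho=\begin{pmatrix}c&0\\2a'c-2\rho&-c\end{pmatrix},\qquad c=a'_\rho-i\rho(V^2)_\zeta .$$
By the rim condition, $c/\rho$ is bounded. Let $\Psi_1=\varkappa F_1$, and let $\Psi_2$ be the first component of $[G+i(K-\zeta)]F$. Then (6) becomes
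$$\Psi_\rho=\frac1{2\varkappa}\begin{pmatrix}0&c\\\bar c&0\end{pmatrix}\Psi. \tag{21}$$
On the lower face $c$ and $\bar c$ are interchanged, which is conjugation by the Pauli matrix $\sigma_1$. Reversing the sign of $\varkappa$ in (21) is conjugation by $\sigma_3$. At the centre, with $\varkappa=K$,
$$\Psi=\tfrac12\big(-i(y_1+y_2),\ y_1-y_2\big)^T .$$
We now write $\mathcal A$ in this basis.

*Step 3: the global relation.* Let $K=iy$ with $0<|y|<1$. The singular points then lie on the two faces, at $\rho=|y|$. Near them $\Psi$ satisfies a system with coefficients $O(1/|\varkappa|)$. Indeed, the pole of (6) acts along the kernel of $G+i(K-\zeta)$ with exponent $-\frac12$, and the factor $\varkappa$ removes it. Small detours around these points therefore contribute nothing.

Start with $\varkappa=K$ at the upper centre and continue along the detours. Then $\varkappa$ is negative for $\rho>|y|$ on both faces, and equals $-K$ at the lower centre. Let $U_y$ and $U_-$ be the transports of (21) over $[0,|y|]$ and $[|y|,1]$ on the upper face. No singular point lies between the disc and a large meridian, so both routes from the upper centre to the rim agree:
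$$U_-U_y=\sigma_1U_-\sigma_3U_y\,\sigma_1\mathcal A(iy). \tag{22}$$

*Step 4: Liouville's theorem.* For $K\notin[-i,i]$, let $U(K)$ be the transport of (21) over $[0,1]$, with $\varkappa\sim K$ for large $K$. It is analytic and bounded, and tends to $1$ at infinity. Its limits on the cut from the left and from the right are $U_-U_y$ and $\sigma_3U_-\sigma_3U_y$. Put
$$\mathcal B=U\sigma_1\mathcal AU^{-1},\qquad\Pi=U_-\sigma_3U_-^{-1}=\begin{pmatrix}\pi_0&\pi_1\\\pi_2&-\pi_0\end{pmatrix}.$$
By (22), the left and right limits of $\mathcal B$ are
$$\Pi\sigma_1=\begin{pmatrix}\pi_1&\pi_0\\-\pi_0&\pi_2\end{pmatrix},\qquad\sigma_3\sigma_1\Pi\sigma_3=\begin{pmatrix}\pi_2&\pi_0\\-\pi_0&\pi_1\end{pmatrix}.$$
Now let $\varkappa=(K^2+1)^{1/2}$. The functions $\mathcal B_{12}$, $\mathcal B_{21}$, $\operatorname{tr}\mathcal B$ and $(\mathcal B_{11}-\mathcal B_{22})/\varkappa$ have no jump, and their singularities at $0,\pm i$ are removable. By Step 1 they are polynomials of degree at most $2,2,2,1$. They are even, because $\Pi$ depends only on $|y|$. Moreover $\Pi\to\sigma_3$ as $|y|\to1$, since $c$ is bounded, and $\det\mathcal B=1$. Consequently
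$$\mathcal B=\begin{pmatrix}b_0\varkappa^2+b_1\varkappa&1+b_2\varkappa^2\\-1-b_2\varkappa^2&b_0\varkappa^2-b_1\varkappa\end{pmatrix},\qquad b_0^2=-b_2^2,\quad b_1^2=2b_2. \tag{23}$$
For the uncharged disc, the leading term of (20) gives $b_2=\mu$ and $b_0=-i\mu$.

*Step 5: the kernel is trivial.* Since $\mu\ne0$, (23) implies $\delta\mathcal B=\ell\,\partial_\mu\mathcal B$ with $\ell=\delta b_2$. So the variation $\delta c-\ell\,\partial_\mu c$ leaves $\Pi$ unchanged for all $y$. By the Appendix it vanishes. As $\mathcal A=\sigma_1U^{-1}\mathcal BU$, it follows that $\delta\mathcal A=\ell\,\partial_\mu\mathcal A$.

We compare this with (20), in the basis (8).

- For $\tau>0$, the $21$-entry gives $\ell\,\tau\,d\tau/d\mu=0$.
- For $\tau=0$, the linear term of the $11$-entry gives $\ell\,d\tau/d\mu=0$.

In both cases $\ell=0$, and so $\delta c=0$. Thus $\delta V$, $\delta a'$ and their normal derivatives vanish on the disc. By (14), so do the variations of all the data. This proves Lemma 2. ∎

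Formula (23) also gives the density at the rim. As $y\to1$,
$$\pi_1=\int_y^1\frac{c\,d\rho}{\sqrt{\rho^2-y^2}}+O\big((1-y^2)^{3/2}\big),\qquad\operatorname{Im}\pi_1=-\mu(1-y^2).$$
Hence the uncharged disc has
$$V_x=\tfrac{2\mu}\pi\cos^2\theta+O(\cos^4\theta). \tag{24}$$

**Conclusion:** Choose $\tau_1=1-\gamma_0/4$. By Lemma 2 and compactness, the inverse of the derivative of $\mathfrak B_{\tau,0}$ is bounded uniformly on $[0,\tau_1]$. The implicit function theorem gives $\epsilon_0>0$ and a locally unique zero of $\mathfrak B_{\tau,\epsilon}$ for $|\epsilon|<\epsilon_0$. This zero is continuous in $(\tau,\epsilon)$ up to $\tau=0$. For $\tau>0$ it is an asymptotically flat disc with $N_c/N(\infty)=\tau$, that is, with $\gamma=1-\tau$.

The function $V_x$ on the disc is even about the rim, vanishes there, and is $C^2$-close to its uncharged value. By (24), the density is positive for $\rho<1$ once $\epsilon_0$ is small enough.

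For $\gamma_0/4\le\gamma\le\gamma_0/2$, the solutions of Theorem 1 lie in $\mathcal H^3_{3/4}$ by (14), and tend to the uncharged disc as $\epsilon\to0$. After a further decrease of $\epsilon_0$, local uniqueness identifies the two families there. Together they cover $0<\gamma<1$.

Statement (i) is the continuity at $\tau=0$, combined with $Q=\epsilon M_0$. For (ii), the Weyl radius in the unit $L$ is $r=\frac12\tau e^x(1+O(e^{-2x}))$, and $\rho_0=\tau$. At fixed $r>0$, the potentials therefore differ from those of the extreme Kerr–Newman solution by $\xi=O((\tau/r)^{3/4})$, together with their derivatives. The remaining fields follow by integration from infinity. This proves Theorem 2. ∎

## 5. Leading order behaviour close to the black hole limit

In this section the specific charge is arbitrary. Unless stated otherwise, lengths are measured in the unit $L$ with no further rescaling, so that $\rho_0=\tau$. We put $\psi=Q/M$ and
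$$\omega=Q-\frac{e_1}{ia}=Q\Big(1-\frac g2\Big).$$

**Theorem 3.** *Consider a family of discs with $M>0$ and $\gamma\to1$. Suppose that, in the co-rotating frame and interior units, $G$ and the $\theta$-components of $d^+G$ and $d^+\mathbf A$ stay bounded on the disc, and that $J\ge J_0>0$. Then $\rho_0/M$ is of exact order $\tau$, and*
$$\frac{Q^2}{M^2}+\frac{J^2}{M^4}=1+O(\tau^2),\qquad\omega=O(\tau^2), \tag{25}$$
$$M\Omega=\frac{\sqrt{1-\psi^2}}{2-\psi^2}+O(\tau),\qquad\operatorname{Re}\Phi_c=\frac{\psi}{2-\psi^2}+O(\tau). \tag{26}$$
*Uniformly for complex $\zeta$ outside a fixed circle,*
$$\Xi=\frac{M}{\zeta-ia+Q\omega/\zeta}+O(\tau^3),\qquad q=\frac{Q-ia\omega/\zeta}{\zeta-ia+Q\omega/\zeta}+O(\tau^3). \tag{27}$$
*In particular, for every $n\ge1$,*
$$\begin{aligned}m_n&=M(ia)^n-(n-1)\big(1-\tfrac g2\big)MQ^2(ia)^{n-2}+O(\tau^3),\\ e_n&=\tfrac g2\,Q(ia)^n-(n-1)\big(1-\tfrac g2\big)Q^3(ia)^{n-2}+O(\tau^3).\end{aligned}\tag{28}$$
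*The discs of Theorem 2 satisfy the hypotheses. For sufficiently small $|\epsilon|$ they are hyperextreme near the limit: the first expression in (25) equals $1+h(\epsilon)\tau^2+o(\tau^2)$ with $h(\epsilon)>0$.*

**Axis potentials:** We use the non-rotating frame, with $(\mathcal E,\Phi)\to(1,0)$ at both ends of the axis. Then $\mathcal A=\mathcal M(1,0)$. For real $K>\rho_0$, the paths defining $D$ and $\mathcal A$ differ by a small semicircle about $\zeta=K$, so $D=\mathcal A\,\mathcal M(\mathcal E(K),\Phi(K))$. For $K<-\rho_0$ the order of the factors is reversed. There, by reflection symmetry, the potentials are the complex conjugates of those at $-K$.

Define
$$\mathcal P=1+D_{21},\qquad\mathcal R=D_{22},\qquad\mathcal S=\tfrac12D_{23}.$$
For $\zeta>\rho_0$, (9) gives
$$(\mathcal P,\mathcal R,\mathcal S)(\zeta)=f^{-1}(\bar{\mathcal E},|\mathcal E|^2,\bar{\mathcal E}\Phi),\qquad(\mathcal P,\mathcal R,\mathcal S)(-\zeta)=f^{-1}(\bar{\mathcal E},1,-\bar\Phi),$$
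where the potentials are evaluated at $\zeta$. Thus $\mathcal P$ is even and $\mathcal R$ is real on the real axis. With $\mathcal P^*(K)=\overline{\mathcal P(\bar K)}$, and likewise for $\mathcal S$,
$$\mathcal E=\frac{\mathcal R}{\mathcal P}=\frac{\mathcal P^*(K)}{\mathcal R(-K)},\qquad\Phi=\frac{\mathcal S}{\mathcal P}=-\frac{\mathcal S^*(-K)}{\mathcal R(-K)},\qquad\mathcal S\mathcal S^*=\mathcal R\Big(1-\frac{\mathcal P+\mathcal P^*}2\Big). \tag{29}$$
Denote the coefficients of $K^{-n}$ in $\mathcal P,\mathcal R,\mathcal S$ by $d_n,r_n,s_n$. From (10),
$$d_2=2iJ-Q^2,\qquad r_1=-2M,\qquad r_2=2M^2-Q^2,\qquad s_1=Q. \tag{30}$$

**Scaling:** Let $T(K)$ be the transport of $(F_1,F_2,F_3)$ along the disc in the co-rotating frame. The change of frame adds $\Omega F_2$ to $F_1$. Inverting (8) at the centre gives
$$D_{21}=\frac{T_{21}}{2iK},\qquad\mathcal R=T_{22}+(\mathcal E_c+2i\Omega K)D_{21}-\bar\Phi_cT_{23},\qquad\mathcal S=\tfrac12T_{23}+\Phi_cD_{21}. \tag{31}$$
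In interior units the spectral parameter is $K/\tau$. By hypothesis, the transport is bounded and analytic for $|K/\tau|\ge2$, and its second row tends to $(0,1,0)$ at infinity. Returning to the unit $L$ multiplies $(F_1,F_2,F_3)$ by $(\tau,1,\tau)$. Hence
$$T_{21}=\sum_{n\ge1}\frac{t_{1n}\tau^{n-1}}{K^n},\qquad T_{22}=1+\sum_{n\ge1}\frac{t_{2n}\tau^n}{K^n},\qquad T_{23}=\sum_{n\ge1}\frac{t_{3n}\tau^{n-1}}{K^n}, \tag{32}$$
with $|t_{jn}|\le C2^n$. Since $\mathcal P$ is even, $t_{1n}=0$ for even $n$. The quantities $J$ and $Q$ are bounded, and $|d_2|\ge2J_0$.

**Parameter relations:** Put $W=1+|\Omega|+|\mathcal E_c|+|\Phi_c|$. From (31) and (32), $d_4=O(\tau^2)$ and $r_3,r_4,s_3=O(\tau^2W)$. Also
$$s_2=\Phi_cd_2+O(\tau),\qquad r_2=\mathcal E_cd_2+O(\tau W),\qquad r_1=2i\Omega d_2-2Q\bar\Phi_c+O(\tau). \tag{33}$$
By (29), $\mathcal P\mathcal P^*=\mathcal R(K)\mathcal R(-K)$. The coefficient of $K^{-4}$ in this identity gives
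$$4(J^2+M^2Q^2-M^4)=|d_2|^2-r_2^2=2(r_4-r_1r_3-\operatorname{Re}d_4)=O(\tau^2W^2). \tag{34}$$
So $r_2$, and by (30) also $r_1$, is $O(1+\tau W)$. The coefficient of $K^{-4}$ in the last identity of (29) is
$$|s_2|^2+2Q\operatorname{Re}s_3=-r_2\operatorname{Re}d_2-\operatorname{Re}d_4,$$
so the same bound holds for $s_2$. Now (33) gives $W\le C(1+\tau W)$, and $W$ is bounded for small $\tau$. By (34), $M$ is bounded above and away from zero, and the first relation in (25) follows.

**Multipole moments:** All estimates below are uniform outside any fixed circle about $K=0$. The function
$$\Lambda=\frac{d_2}{K^2D_{21}}$$
equals $1+\lambda_2K^{-2}+O(\tau^4)$ with $\lambda_2=O(\tau^2)$. Let $\hat s=O(\tau^2)$ be the coefficient of $K^{-3}$ in $\Lambda T_{23}/2$. Then (31) gives
$$\begin{aligned}K^2\Lambda\mathcal P&=K^2-k_0^2+O(\tau^4),\\K^2\Lambda\mathcal R&=K^2-2MK+r_2+\lambda_2-2\bar\Phi_c\hat s/K+O(\tau^3),\\K^2\Lambda\mathcal S&=QK+s_2+\hat s/K+O(\tau^3).\end{aligned}\tag{35}$$
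Here $k_0^2=-d_2-\lambda_2$. By the first relation in (25), we may take $k_0=M-ia+O(\tau^2)$.

We also have $K^2\mathcal R(-K)=(K+M)^2+a^2+O(\tau^2)$, which has no zero near $k_0$. By (29), $\mathcal E$ and $\Phi$ are therefore regular near $k_0$. So $\mathcal R$ and $\mathcal S$ vanish at the zero of $\mathcal P$ located at $k_0+O(\tau^4)$. Cancelling the common factor in (35), and writing $b=-\hat s/k_0=O(\tau^2)$, we obtain for large $|K|$
$$\mathcal E=\frac{K+k_0-2M-2\bar\Phi_cb/K}{K+k_0}+O(\tau^3),\qquad\Phi=\frac{Q+b/K}{K+k_0}+O(\tau^3).$$
In particular $s_2=-Qk_0+O(\tau^2)$. With (33), this gives $\Phi_c=Q/k_0+O(\tau)$ and $\Omega=a/(M^2+a^2)+O(\tau)$, which is (26).

Up to $O(\tau^3)$, the functions $\Xi$ and $q$ have the numerators $M+\bar\Phi_cb/K$ and $Q+b/K$, and the common denominator $K+k_0-M-\bar\Phi_cb/K$. We multiply all three by $1-\bar\Phi_cb/(MK)$ and use
$$\bar\Phi_c=Q/\bar k_0+O(\tau),\qquad M\bar k_0-Q^2=iak_0+O(\tau^2).$$
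With $\omega'=-bk_0/(M\bar k_0)$, they become, up to $O(\tau^3)$,
$$M,\qquad Q-ia\omega'/K,\qquad K+\text{const}+Q\omega'/K .$$
The value $m_1=iJ$ fixes the constant to be $-ia+O(\tau^3)$. The value of $e_1$ then gives $\omega'=\omega+O(\tau^3)$. This proves (27) and the second relation in (25). Expanding (27) gives (28).

**Hyperextremality:** For the discs of Theorem 2, the $t_{jn}$ are continuous in $(\tau,\epsilon)$ up to $\tau=0$. By (33) and the limits just found, so are $\Omega$, $\mathcal E_c$ and $\Phi_c$. Hence $2(r_4-r_1r_3-\operatorname{Re}d_4)/\tau^2$ in (34) is continuous, and so $h(\epsilon)$ exists and is continuous. At $\epsilon=0$ the exact solution has [6]
$$J/M^2=1+0.012918\ldots(\mu-\mu_0)^2+O\big((\mu-\mu_0)^3\big).$$
Thus $h(0)>0$, which completes the proof of Theorem 3. ∎

Equations (25) and (28) prove, for all $n$, the second-order estimate checked in [9]. They also account for the observation made there that the second-order deviation of the $m_n$ from their Kerr–Newman values disappears in the uncharged case: it is proportional to $Q^2(2-g)$. For $Q=0$ we recover the third-order estimate of [6].

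## Appendix: An Abel equation

We show that a bounded variation of $c/\rho$ vanishes if it leaves $\Pi$ unchanged for all $y\in(0,1)$. Put $\varsigma=\rho^2$ and $\varsigma_0=y^2$. For $\rho>y$, (21) reads
$$\Psi_\varsigma=(\varsigma-\varsigma_0)^{-1/2}\,\mathbf k(\varsigma)\Psi,$$
where $\mathbf k$ is off-diagonal and is a smooth function of $\sqrt{1-\varsigma}$. Let $U(\varsigma_0,\varsigma)$ be its transport. The condition $\delta\Pi=0$ says that
$$U_-^{-1}\delta U_-=\int_{\varsigma_0}^1\frac{U^{-1}\,\delta\mathbf k\,U}{\sqrt{\varsigma-\varsigma_0}}\,d\varsigma$$
is diagonal. Its off-diagonal part gives
$$\int_{\varsigma_0}^1\frac{\delta\mathbf k(\varsigma)}{\sqrt{\varsigma-\varsigma_0}}\,d\varsigma=-\int_{\varsigma_0}^1\mathcal K(\varsigma_0,\varsigma)\,\delta\mathbf k(\varsigma)\,d\varsigma .$$
Here $\sqrt{\varsigma-\varsigma_0}\,\mathcal K$ collects the terms of even order at least two in the iterated integrals for $U$ and $U^{-1}$.

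In those integrals substitute $\varsigma'=\varsigma_0+(\varsigma-\varsigma_0)t^2$, and use
$$|\mathbf k'(\varsigma')|\le C(1-\varsigma')^{-1/2}\le C\big[(\varsigma-\varsigma_0)(1-t^2)\big]^{-1/2}.$$
Each integration then contributes $O(\sqrt{\varsigma-\varsigma_0})$, and its $\varsigma_0$-derivative contributes $O(1/\sqrt{\varsigma-\varsigma_0})$. Hence $\mathcal K(\varsigma,\varsigma)=0$ and $|\partial_{\varsigma_0}\mathcal K|\le C(\varsigma-\varsigma_0)^{-1/2}$. Abel's inversion formula gives
$$|\delta\mathbf k(\varsigma)|\le C\int_\varsigma^1\frac{d\varsigma_0}{\sqrt{\varsigma_0-\varsigma}}\int_{\varsigma_0}^1\frac{|\delta\mathbf k(\varsigma')|}{\sqrt{\varsigma'-\varsigma_0}}\,d\varsigma'=C\pi\int_\varsigma^1|\delta\mathbf k(\varsigma')|\,d\varsigma' .$$
By Gronwall's inequality, $\delta\mathbf k=0$.
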